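\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[An open image of a Radon-Nikod\'ym compact space]{An open countable-to-one image of a Radon-Nikod\'ym compact space which is not Radon-Nikod\'ym}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in ZFC an open map with countable fibres from a Radon-Nikod\'ym compact space onto a space which embeds into no product of fewer than $\dd$ Radon-Nikod\'ym compacta. Neither the size of the fibres nor the number of factors can be improved. All closed subspaces of the image up to any prescribed weight can be made Radon-Nikod\'ym, which solves a problem of Avil\'es and Kalenda.
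\end{abstract}

\maketitle

\section{Introduction}

A compact space is Radon-Nikod\'ym (RN) if it is homeomorphic to a weak$^*$ compact subset of a dual Banach space with the Radon-Nikod\'ym property \cite{Namioka}. Eberlein compacta and scattered compacta are examples. Admitting the duals of all Banach spaces without copies of $\ell_1$, one gets the larger class of weakly Radon-Nikod\'ym (WRN) compacta \cite{GM}. Namioka asked whether continuous images of RN compacta are RN. Avil\'es and Koszmider \cite{AK} answered this by mapping a zero-dimensional RN compact space onto a space which is not RN. Their construction was later modified by Mart\'inez-Cervantes \cite{MC}, whose image is not even WRN, and by Mart\'inez-Celis and Morawski \cite{MM}, who obtained weight $\aleph_1$ from a parametrized diamond.

Three natural ways of rescuing a positive theorem are not addressed by these examples.
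\begin{enumerate}
\item One can restrict the map, asking it to be open and to have small fibres. Zero-dimensional images of RN compacta are RN \cite{Arv,FHM}, and open maps of compacta preserve zero-dimensionality. So no counterexample with a zero-dimensional domain can be open.
\item One can weaken the conclusion. Avil\'es \cite[Proposition 4]{Avi} proved that every continuous image of an RN compact space embeds into a product of at most $\dd$ RN compacta, where $\dd$ is the dominating number. The theorem of \cite{AK} says that countably many factors are not always enough.
\item One can add a hypothesis on the small subspaces. Images of weight less than $\bb$ are RN \cite{Avi}, and Avil\'es and Kalenda \cite{AviKal} asked whether the RN property follows when all closed subspaces of weight at most $\cc$ have it.
\end{enumerate}
Our main result deals with the three possibilities by a single example.

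\begin{theorem}\label{main}
For every infinite cardinal $\kappa$ there is an open continuous surjection $\pi:\K\To\LL$ between compact spaces such that:
\begin{enumerate}
\item $\K$ is RN, its connected components are points or arcs, and every fibre of $\pi$ is a point or a convergent sequence;
\item $\LL$ is also a continuous image of the product of a scattered compact space and the Cantor set;
\item given fewer than $\dd$ continuous maps from $\LL$ into WRN compacta, there is an arc in $\LL$ on which all of them are constant; so $\LL$ is not RN, and it embeds into no product of fewer than $\dd$ WRN compacta;
\item every closed subspace of $\LL$ of density at most $\kappa$, and hence every closed subspace of weight at most $\kappa$, is RN.
\end{enumerate}
\end{theorem}

The product in (2) is a zero-dimensional RN compact space, so the theorem contains the main theorem of \cite{AK} and its strengthening in \cite{MC}. It is sharp in several respects. The domain is one-dimensional, and we have seen that it cannot be zero-dimensional. The cardinal $\dd$ matches the upper bound of Avil\'es. The fibres cannot all be finite, because open finite-to-one maps do preserve RN compacta (Proposition \ref{finite}). Finally, it is independent of ZFC, modulo large cardinals, whether (4) can be extended from small subspaces to small continuous images.

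\begin{theorem}\label{images}
\begin{enumerate}
\item[(a)] Suppose that $0^\#$ does not exist, for instance that $V=L$. Then in Theorem \ref{main} one can also require that all continuous images of $\LL$ of weight at most $\kappa$ be Eberlein compact.
\item[(b)] Under the normal measure axiom, a compact space is RN as soon as all its continuous images of weight less than $\cc$ are RN.
\end{enumerate}
\end{theorem}

The axiom in (b) is recalled in Section \ref{positive}. It is consistent relative to a supercompact cardinal, and (a) shows that the conclusion of (b) does require large cardinals.

We also record the answer to Namioka's problem on convex hulls \cite[Problem 23]{AviKal}, which is listed as open in \cite{AK}. The argument is elementary, and applied to the map of \cite{AK} it already gives a convex hull which is not RN.

\begin{corollary}
There is a zero-dimensional RN compact subset of a locally convex space whose closed convex hull is compact and embeds into no product of fewer than $\dd$ WRN compacta.
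\end{corollary}

\begin{proof}
Let $q:X\To\LL$ be a surjection given by Theorem \ref{main}(2). The set $\{(\pm\delta_x,\delta_{q(x)}):x\in X\}$ in $C(X)^*\times C(\LL)^*$, with the weak$^*$ topology, consists of two disjoint copies of $X$. Its closed convex hull is compact and contains $\{(0,\delta_y):y\in\LL\}$, a copy of $\LL$.
\end{proof}

We now describe the construction. From \cite{AK} we take the scheme of resolving the points of a scattered space with a guessing property. We also take from there the way of reaching a contradiction: the endpoints of each dyadic subinterval of an arc are forced to be very close, and the triangle inequality then collapses the arc. That infinitely many dyadic levels suffice was observed in \cite{MM}.

Three ingredients are added here. First, the two endpoints of a dyadic interval are distinguished by a Rademacher function. As a result one only has to guess an upper bound for an integer, and not its value, which leads to $\dd$. Second, above each arc we put a convergent sequence of arcs, and the $j$-th dyadic interval is approached in the $j$-th of them, so the intervals can no longer be chained. The points which must be added to make the map open carry only finite pieces of the guesses, and so they do not spoil fragmentability. Third, we distribute metrizable pieces of the image over the ends of the branches of a very tall tree, where small subspaces cannot relate them to one another.

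Section \ref{notation} fixes notation, and Section \ref{basic} introduces our version of basic spaces. In Section \ref{open} a basic space is turned into a map satisfying (1)--(3) of Theorem \ref{main}, and in Section \ref{small} the map is modified to satisfy (4) as well. Sections \ref{zfc} and \ref{diamond} supply two basic spaces, which yield Theorem \ref{main} and Theorem \ref{images}(a). The positive results are proved in Section \ref{positive}.

We have not tried to minimize the weights of the spaces, but see Remark \ref{weight}. We do not know whether every continuous image of an RN compact space is an open image of some RN compact space.

\section{Notation and two lemmas}\label{notation}

All spaces are Hausdorff. We put $I=[0,1]$ and $\Delta=2^\omega$. A convergent sequence is a copy of the ordinal space $\omega+1$. The one-point compactification of a locally compact space $V$ is $\alpha V=V\cup\{\infty\}$, where $\infty$ is isolated if $V$ is compact. The length of a sequence $s$ is $|s|$, and $s|k$ is its initial segment of length $k$. By the definition of $\dd$, for any fewer than $\dd$ elements of $\omega^\omega$ there is $b\in\omega^\omega$ which exceeds each of them at infinitely many places.

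A pseudometric \emph{fragments} a space if every nonempty subset has nonempty relatively open subsets of arbitrarily small diameter. It suffices to check this for closed subsets. For $X$ compact and $W\subset C(X)$ bounded, let
$$d_W(y,z)=\sup\{|f(y)-f(z)|:f\in W\}.$$
We call $W$ \emph{fragmented} if $d_W$ fragments $X$. By \cite{Namioka} and \cite[Theorem 2.1]{CNO}, each of the following conditions is equivalent to $X$ being RN:
\begin{itemize}
\item[(R1)] some lower semicontinuous metric fragments $X$;
\item[(R2)] some fragmented $W\subset C(X)$ separates points;
\item[(R3)] some bounded $W\subset C(X)$ separates points and is such that $(X,d_{W'})$ is separable for every countable $W'\subset W$.
\end{itemize}
In (R2) it is enough to separate points by the union of countably many fragmented sets $W_n$: after scaling them into the unit ball, $\bigcup_n2^{-n}W_n$ is fragmented. The class of RN compacta contains all metrizable and all scattered compacta, and is stable under closed subspaces and countable products \cite{Namioka}.

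A bounded set $W\subset C(X)$ is \emph{weakly precompact} if every sequence in $W$ has a pointwise convergent subsequence. This property passes to the norm closure. By Rosenthal's $\ell_1$ theorem \cite{Ros}, the points of a WRN compact space are separated by a weakly precompact set. Therefore (3) of Theorem \ref{main} follows from:
\begin{itemize}
\item[(3$'$)] Given fewer than $\dd$ weakly precompact subsets of $C(\LL)$, there is an arc in $\LL$ on which all their members are constant.
\end{itemize}

\begin{lemma}\label{fibres}
Let $p$ be a continuous map from $X$ into a scattered space. A pseudometric on $X$ which fragments every fibre of $p$ fragments $X$.
\end{lemma}

\begin{proof}
If $\emptyset\neq Y\subset X$ and $s$ is isolated in $p(Y)$, then $Y\cap p^{-1}(s)$ is a nonempty relatively open subset of $Y$ contained in one fibre.
\end{proof}

\begin{lemma}\label{onepoint}
If $V$ is a locally compact subspace of an RN compact space $X$, then $\alpha V$ is RN.
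\end{lemma}

\begin{proof}
Passing to its closure, we may assume that $V$ is open in $X$. Take $W$ as in (R2). Let $W'$ consist of the continuous $f:X\To[-1,1]$ which vanish off $V$ and are $1$-Lipschitz for $d_W$. We regard $W'$ as a subset of $C(\alpha V)$. It is fragmented, since $d_{W'}\leq d_W$ on the open set $V$.

Let $v\in V$ and $v'\in\alpha V\setminus\{v\}$. The continuous $d_W$-Lipschitz functions are dense in $C(X)$ by the Stone-Weierstrass theorem. So one of them, $f$, is positive at $v$ and negative on $X\setminus V$, and also negative at $v'$ if $v'\in V$. A small positive multiple of $\max(f,0)$ lies in $W'$ and separates $v$ from $v'$.
\end{proof}

\section{The basic spaces and their resolutions}\label{basic}

The following is a variant of the notion in \cite[Section 3]{AK}. Here a \emph{basic space} is a scattered compact space $S=\alpha(A\cup B)$, with $A$ and $B$ disjoint, together with functions $b_x\in\omega^\omega$ for $x\in B$, such that:
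\begin{itemize}
\item[(B1)] The points of $A$ are isolated.
\item[(B2)] Each $x\in B$ has a compact open neighbourhood $N_x=\{x\}\cup C_x$, where $C_x\subset A$ is countably infinite.
\item[(B3)] For every family $H$ of fewer than $\dd$ maps $h:A\To\omega^\omega$ there is $x\in B$ with the following property: for each $h\in H$ there are infinitely many $n$ for which the set $\{a\in C_x:h(a)(n)\leq b_x(n)\}$ is infinite.
\end{itemize}
Any almost disjoint family $\{C_x:x\in B\}$ of countably infinite subsets of $A$ defines a space satisfying (B1) and (B2). We fix one-to-one enumerations $C_x=\{a_{x,k}:k<\omega\}$.

Let $P$ and $Q$ be metrizable compacta, and let a continuous map $\psi_{x,a}:P\To Q$ be given for all $x\in B$ and $a\in C_x$. The corresponding \emph{resolution} of $S$ is the set
$$X=(A\times P)\cup(B\times Q)\cup\{\infty\}.$$
Let $p:X\To S$ be the natural projection, put $X_x=p^{-1}(N_x)$, and define $\rho_x:X_x\To Q$ by
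$$\rho_x(a,u)=\psi_{x,a}(u),\qquad \rho_x(x,v)=v.$$
The topology of $X$ is generated by the sets $p^{-1}(N)$, $\{a\}\times U$ and $\rho_x^{-1}(V)$, where $N$, $U$ and $V$ are open in $S$, $P$ and $Q$ respectively. Thus each $\{a\}\times P$ is a clopen copy of $P$. The basic neighbourhoods of $(x,v)$ have the form $p^{-1}(N)\cap\rho_x^{-1}(V)$, and those of $\infty$ have the form $p^{-1}(N)$.

The space $X$ is clearly Hausdorff. It is also compact. Indeed, if the image of an ultrafilter under $p$ converges to $\infty$, to $a\in A$ or to $x\in B$, then the ultrafilter converges, respectively, to $\infty$, to a point of $\{a\}\times P$ or to $(x,\lim\rho_x)$. Each $X_x$ is clopen and has a countable base, so it is metrizable.

\section{How to obtain an open map from a basic space}\label{open}

Fix a basic space $S$. Enumerate without repetitions the dyadic intervals $[i2^{-n},(i+1)2^{-n}]\subset I$ as $J_j=[l_j,r_j]$, $j<\omega$, and let $2^{-n_j}$ be the length of $J_j$. Note that $n_j\to\infty$. We make
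$$M=I\cup(\omega\times\Delta)$$
a closed subspace of $I\times\alpha(\omega\times\Delta)$ by identifying $r\in I$ with $(r,\infty)$, and $(j,z)$ with $(l_j,(j,z))$. So $M$ is a metrizable compact space. The map $\eta:M\To\omega+1$ given by $\eta(j,z)=j$ and $\eta(r)=\omega$ is continuous.

For a finite or infinite sequence $s$ of natural numbers define $\phi_s:M\To I$ by $\phi_s(r)=r$ and
$$\phi_s(j,z)=\begin{cases} r_j&\text{if } n_j<|s| \text{ and } z(s(n_j))=1,\\ l_j&\text{otherwise.}\end{cases}$$
The map $\phi_\emptyset$ is the projection onto $I$. The difference $\phi_s-\phi_\emptyset$ vanishes on $I$, and on $\{j\}\times\Delta$ it is continuous and bounded by $2^{-n_j}$. Hence $\phi_s$ is continuous. Moreover,
\begin{equation}\label{approx}
\|\phi_b-\phi_{b|k}\|_\infty\leq 2^{-k}\qquad(b\in\omega^\omega,\ k<\omega).
\end{equation}
Let $F$ be the one-point compactification of the countable discrete set
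$$\{(s,i):s\in\omega^{<\omega},\ 0\leq i\leq|s|\}.$$
We consider two resolutions of $S$:
\begin{align*}
L&=(A\times M)\cup(B\times I)\cup\{\infty\},\\
K&=(A\times M\times F)\cup(B\times I\times(\omega+1))\cup\{\infty\}.
\end{align*}
For $L$ we use $\psi_{x,a}=\phi_{b_x}$. For $K$ and $a=a_{x,k}$ we use
\begin{equation}\label{psi}
\psi_{x,a}(m,\xi)=\begin{cases}(\phi_{b_x|k}(m),\,i)&\text{if }\xi=(b_x|k,i)\text{ with } i\leq k,\\ (\phi_{b_x}(m),\,\eta(m))&\text{for all other }\xi\in F.\end{cases}
\end{equation}
This map is continuous because the first case involves only finitely many isolated points of $F$. We write $\rho^K_x$ and $\rho^L_x$ for the maps $\rho_x$ of the two resolutions, and $I_x$ for the arc $\{x\}\times I\subset L$. Define $\pi_0:K\To L$ by
$$\pi_0(a,m,\xi)=(a,m),\qquad\pi_0(x,r,i)=(x,r),\qquad\pi_0(\infty)=\infty.$$

There is also a surjection $q_0:S\times M\To L$, given by
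$$q_0(a,m)=(a,m),\qquad q_0(x,m)=(x,\phi_{b_x}(m)),\qquad q_0(\infty,m)=\infty.$$
It is continuous, since $\rho^L_x(q_0(s,m))=\phi_{b_x}(m)$ for all $s\in N_x$. Composing it with a continuous surjection of $\Delta$ onto $M$, we get a continuous surjection
\begin{equation}\label{q}
q:S\times\Delta\To L\quad\text{with}\quad q^{-1}(L_x)=N_x\times\Delta\quad(x\in B).
\end{equation}

\begin{proposition}\label{isopen}
The map $\pi_0$ is an open continuous surjection, and each of its fibres is a point or a convergent sequence.
\end{proposition}

\begin{proof}
The fibres are $\{\infty\}$ and copies of $F$ and $\omega+1$. Over a point of $A$ the map is the projection of a product, and the basic neighbourhoods of $\infty$ in $K$ are the preimages of those in $L$. So it remains to consider a point $(x,r,i)$.

By \eqref{approx}, the first coordinate of $\rho^K_x$ differs from $\rho^L_x\circ\pi_0$ by at most $2^{-k}$ over $a_{x,k}$, and the two agree over $x$. This gives continuity at $(x,r,i)$.

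For openness, consider a neighbourhood
$$G=p^{-1}(N)\cap(\rho_x^K)^{-1}\big(\{r'\in I:|r'-r|<2\varepsilon\}\times U\big)$$
of $(x,r,i)$, where $U$ is a neighbourhood of $i$ and $N=\{x\}\cup\{a_{x,k}:k\geq k_0\}$. Pick a finite $i'\in U$. Shrinking $G$, we may assume that $k_0\geq i'$ and $2^{-k_0}<\varepsilon$. We claim that $\pi_0(G)$ contains the neighbourhood
$$\{y\in L:p(y)\in N,\ |\rho^L_x(y)-r|<\varepsilon\}$$
of $(x,r)$. A point $(x,r')$ of this set is the image of $(x,r',i)\in G$. A point $(a_{x,k},m)$ of it is the image of $(a_{x,k},m,(b_x|k,i'))$, which lies in $G$ by \eqref{approx} and \eqref{psi}.
\end{proof}

\begin{proposition}\label{isRN}
The space $K$ is RN, and its components are points or arcs.
\end{proposition}

\begin{proof}
Each component lies in a fibre of $p$, which gives the second assertion. For the first, we find countably many fragmented sets which together separate points.

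By Lemma \ref{fibres}, a bounded set of continuous functions is fragmented if it has only finitely many different restrictions to each fibre of $p$. This applies to $\{1_U\circ p:U\subset S\text{ clopen}\}$, which separates points lying in different fibres. For each $w\in C(M\times F)$ it also applies to $\{w^a:a\in A\}$, where $w^a$ equals $w$ on $\{a\}\times M\times F$ and $0$ elsewhere. Countably many $w$ suffice to separate the points inside all fibres over $A$.

It remains to treat the fibres over $B$. For $i\leq\omega$ define $g_i$ on $I\times(\omega+1)$ as follows. If $i<\omega$, let $g_i(r,i)=1+r$ and $g_i(r,j)=0$ for $j\neq i$. Let $g_\omega(r,\omega)=r$, and for $j<\omega$ let $g_\omega(r,j)$ be the Lebesgue measure of $[0,r]\setminus J_j$. These functions are continuous, the last one because $|g_\omega(r,j)-r|\leq2^{-n_j}$, and they separate the points of $I\times(\omega+1)$.

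Fix $g$ among the $g_i$. For $x\in B$ let $g^x\in C(K)$ be equal to $g\circ\rho_x^K$ on $K_x$ and to $0$ elsewhere. It is enough to split $\{g^x:x\in B\}$ into countably many fragmented sets. Put
$$u_x(m)=g(\phi_{b_x}(m),\eta(m))\qquad(m\in M).$$
There are only countably many different functions $u_x$. Indeed, if $g=g_i$ with $i<\omega$, then $u_x$ depends only on the integer $b_x(n_i)$. If $g=g_\omega$, then $u_x=\phi_\emptyset$ for every $x$, because $g_\omega(l_j,j)=g_\omega(r_j,j)=l_j$.

Fix one of these functions, $u$. We show that $W=\{g^x:u_x=u\}$ is fragmented. On a fibre over $B\cup\{\infty\}$ the set $W$ has at most two restrictions. Let $a\in A$ and $\xi\in F$. By \eqref{psi}, a member of $W$ restricted to $\{a\}\times M\times\{\xi\}$ is one of at most three functions: $0$, $u$ and, when $\xi=(s,i)$, the function $m\mapsto g(\phi_s(m),i)$. So $d_W$ fragments $\{a\}\times M\times\{\xi\}$. Since $F$ is scattered, Lemma \ref{fibres} shows that $d_W$ fragments $\{a\}\times M\times F$. Applied once more, to $p$, the lemma shows that $d_W$ fragments $K$.
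\end{proof}

\begin{proposition}\label{collapse}
Given fewer than $\dd$ weakly precompact subsets of $C(L)$, there is $x\in B$ such that all their members are constant on $I_x$.
\end{proposition}

\begin{proof}
Equip $\Delta$ with the usual product probability. For $j,k<\omega$ define a bounded functional on $C(M)$ by
$$\mu_{j,k}(v)=2\int_\Delta v(j,z)\,(2z(k)-1)\,dz.$$
For $g\in C(I)$ and $b\in\omega^\omega$ the definition of $\phi_b$ gives
\begin{equation}\label{increment}
\mu_{j,b(n_j)}(g\circ\phi_b)=g(r_j)-g(l_j).
\end{equation}
For $f\in C(L)$ and $s\in S$ let $f_s=f(q_0(s,\cdot))\in C(M)$. The map $s\mapsto f_s$ is norm continuous, and $f_x=f(x,\cdot)\circ\phi_{b_x}$ for $x\in B$.

Let $W\subset C(L)$ be weakly precompact, and let $a\in A$ and $j<\omega$. By dominated convergence, $\{f_a(j,\cdot):f\in W\}$ is relatively norm compact in $L_2(\Delta)$. The functions $2z(k)-1$ are orthonormal, so $\mu_{j,k}(f_a)\to0$ as $k\to\infty$, uniformly in $f\in W$. For each $n$ there are only finitely many $j$ with $n_j=n$. Hence there is $h_W:A\To\omega^\omega$ such that
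\begin{equation}\label{hW}
|\mu_{j,k}(f_a)|\leq4^{-n_j}\quad\text{whenever } f\in W \text{ and } k\geq h_W(a)(n_j).
\end{equation}

Apply (B3) to the maps $h_W$ associated with the given sets, and let $x$ be the resulting point. Let $f$ belong to one of these sets $W$. Let $n$ be any of the infinitely many integers such that $h_W(a)(n)\leq b_x(n)$ for infinitely many $a\in C_x$. These points $a$ converge to $x$, so \eqref{increment} and \eqref{hW} give
$$|f(x,r_j)-f(x,l_j)|=|\mu_{j,b_x(n)}(f_x)|\leq4^{-n}\qquad\text{whenever }n_j=n.$$
Adding up at most $2^n$ such inequalities, we get $|f(x,r)-f(x,0)|\leq2^{-n}$ for every multiple $r\in I$ of $2^{-n}$. As $n$ can be arbitrarily large, $f(x,\cdot)$ is constant on the dyadic rationals, and therefore on $I$.
\end{proof}

Thus $\pi_0:K\To L$ satisfies (1)--(3) of Theorem \ref{main}.

\begin{remark}\label{weight}
Condition (B3) was used only in Proposition \ref{collapse}, and to conclude that $L$ is not WRN it is needed only for a single map $h$. The space of \cite[Section 5]{AK} has this weaker property: in the notation of that paper, take $b_x=\psi(x)$ and $X^n_m=\{a\in A_n:h(a)(n)=m\}$. Hence some RN compact space of weight $\cc$ has an open countable-to-one image which is not WRN.
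\end{remark}

\section{How to make the small subspaces Radon-Nikod\'ym}\label{small}

We keep the notation of Section \ref{open}, fix an infinite cardinal $\kappa$, and put $R=S\times\Delta$. Recall the map $q:R\To L$ of \eqref{q}. For a weakly precompact $V\subset C(R)$ let
$$\widehat V=\{f\in C(L): f\circ q=v\cdot1_{N_x\times\Delta}\text{ for some }v\in V,\ x\in B\}.$$
As the sets $N_x$ are countable, every sequence of functions $1_{N_x}$ has a pointwise convergent subsequence. Since $q$ is onto, it follows that $\widehat V$ is weakly precompact.

Let $\Sigma$ be the set of all sequences $\sigma=(V_\iota)_{\iota<\nu}$, with $\nu<\dd$, of norm closed weakly precompact subsets of $C(R)$. By Proposition \ref{collapse} we can choose for each $\sigma\in\Sigma$ a point $x(\sigma)\in B$ such that
\begin{equation}\label{xsigma}
\text{all members of }\textstyle\bigcup_{\iota<\nu}\widehat{V_\iota}\text{ are constant on }I_{x(\sigma)}.
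\end{equation}

Take a regular cardinal $\theta>\max(\kappa,|\Sigma|)$. Let $T$ be the tree of all sequences in $\Sigma$ of length at most $\theta$. Write $T=T_0\cup T_1$, where $T_0$ consists of the sequences of length less than $\theta$, and $T_1$ of those of length $\theta$. We give $T$ its usual interval topology, which has a base of compact sets formed by $\{\emptyset\}$ and the sets $\{t|\beta:\gamma<\beta\leq|t|\}$. Then $T$ is Hausdorff, locally compact and scattered, and $T_1$ is closed and discrete. For $\gamma<\theta$ the set $T^\gamma=\{t:|t|\leq\gamma\}$ is clopen. Every $t\in T_1$ takes some value $\sigma_t\in\Sigma$ on an unbounded subset of $\theta$. Fix such a value and put $x_t=x(\sigma_t)$.

The space $Z=\alpha T\times\alpha(T_0\times R)$ is zero-dimensional, and it is RN by Lemma \ref{onepoint}. Let $c:\alpha T\times R\To\alpha(T_0\times R)$ be the identity on the open set $T_0\times R$ and $\infty$ elsewhere. Consider the continuous map
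$$e:\alpha T\times R\To Z\times L,\qquad e(t,r)=(t,c(t,r),q(r)).$$
Let $O$ be the set of those points $(t,z,y)$ in the range of $e$ for which
$$\text{either}\quad t\in T_0,\qquad\text{or}\quad t\in T_1\text{ and }y\in L_{x_t}.$$
The initial segments of any $t\in T$ form a compact open set, and the sets $L_x$ are clopen. Therefore $O$ is a union of clopen subsets of the range of $e$. In particular $O$ and $O'=(\mathrm{id}_Z\times\pi_0)^{-1}(O)\subset Z\times K$ are locally compact, and each is covered by its compact open subsets. Define
$$\K=\alpha O',\qquad\LL=\alpha O,$$
and let $\pi:\K\To\LL$ be equal to $\mathrm{id}_Z\times\pi_0$ on $O'$, with $\pi(\infty)=\infty$.

\begin{proposition}\label{final}
The map $\pi:\K\To\LL$ has all the properties stated in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The map $O'\To O$ is the restriction of an open surjection of compacta to a full preimage, so it is open, proper and onto. Hence $\pi$ is continuous. It is open at $\infty$ as well, since $\pi(\K\setminus H)\supset\LL\setminus\pi(H)$ for every compact $H\subset O'$.

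(1) The space $\K$ is RN by Proposition \ref{isRN} and Lemma \ref{onepoint}. Each point of $O'$ has a clopen neighbourhood in $\K$ which is a subspace of $Z\times K$, so the components are points or arcs. The fibres of $\pi$ are copies of fibres of $\pi_0$.

(2) Let $\bar e:\alpha T\times R\To\LL$ be the map $e$ followed by collapsing the complement of $O$ to $\infty$. This is a continuous surjection, and its domain is $(\alpha T\times S)\times\Delta$.

(3) We prove (3$'$). Let $W_\iota\subset C(\LL)$, for $\iota<\nu<\dd$, be weakly precompact. For $f\in C(\LL)$ and $t\in T$ put $f_t=f(\bar e(t,\cdot))\in C(R)$. The map $t\mapsto f_t$ is norm continuous. Define $t\in T_1$ by recursion, using norm closures:
$$t(\beta)=\Big(\overline{\{f_{t|\beta}:f\in W_\iota\}}\Big)_{\iota<\nu}\in\Sigma\qquad(\beta<\theta).$$
Write $\sigma_t=(V_\iota)_{\iota<\nu}$ and $x=x_t$, and let $f\in W_\iota$. Then $f_{t|\beta}\in V_\iota$ for unboundedly many $\beta<\theta$. As $V_\iota$ is closed, $f_t\in V_\iota$. Define $\hat f\in C(L)$ by $\hat f(y)=f(t,\infty,y)$ for $y\in L_x$, and $\hat f(y)=0$ otherwise. By \eqref{q} we have $\hat f\circ q=f_t\cdot1_{N_x\times\Delta}$, so $\hat f\in\widehat{V_\iota}$. By \eqref{xsigma}, $f$ is constant on the arc $\{(t,\infty)\}\times I_x\subset O$. This arc depends neither on $f$ nor on $\iota$.

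(4) Let $D\subset\LL$ have cardinality at most $\kappa$. For $\gamma<\theta$ let $O_\gamma$ be the set of points of $O$ with first coordinate in $T^\gamma\cup T_1$. Since $\theta>\kappa$ is regular, $D\subset O_\gamma\cup\{\infty\}$ for some $\gamma$. The set $O_\gamma$ is closed in $O$, so $O_\gamma\cup\{\infty\}$ is a closed copy of $\alpha O_\gamma$ in $\LL$.

Now $T^\gamma\cup T_1$ is the topological sum of $T^\gamma$ and the singletons of $T_1$. Hence $O_\gamma$ is the topological sum of a copy of $T^\gamma\times R$ and copies of the metrizable compacta $L_{x_t}$, $t\in T_1$. It therefore embeds into the RN compact space $\alpha T\times R\times I^\omega$. By Lemma \ref{onepoint} the space $\alpha O_\gamma$ is RN, and so is the closure of $D$.
\end{proof}

\section{A basic space in ZFC}\label{zfc}

A \emph{ladder} at an ordinal $\delta$ is a cofinal subset of $\delta$ of order type $\omega$. Ladders at different ordinals have finite intersection. Both of our basic spaces rest on the following observation.

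\begin{lemma}\label{pigeon}
Let $\lambda>2^\cc$ be regular, and let $H$ be a family of fewer than $\dd$ maps from $\lambda$ into $\omega^\omega$. Then there are an unbounded $X\subset\lambda$ and $b\in\omega^\omega$ with the following property: for each $h\in H$ there are infinitely many $n$ such that $h(a)(n)\leq b(n)$ for all $a\in X$.
\end{lemma}

\begin{proof}
The map $a\mapsto(h(a))_{h\in H}$ takes at most $\cc^\cc=2^\cc$ values. So it has a constant value $(c_h)_{h\in H}$ on an unbounded set $X$. Choose $b$ exceeding each $c_h$ at infinitely many places.
\end{proof}

Consequently, when $A=\lambda$, condition (B3) follows from:
\begin{itemize}
\item[($*$)] For every unbounded $X\subset\lambda$ and every $b\in\omega^\omega$ there is $x\in B$ such that $b_x=b$ and $C_x\cap X$ is infinite.
\end{itemize}

Let $A=\lambda=(2^\cc)^+$. Choose pairwise disjoint stationary sets $E_b\subset\lambda$, for $b\in\omega^\omega$, consisting of ordinals of cofinality $\omega$ (see \cite[Chapter 8]{Jech}). For each $\delta\in\bigcup_bE_b$ take a maximal almost disjoint family $\mathcal A_\delta$ of ladders at $\delta$. Let $\{C_x:x\in B\}$ be a one-to-one enumeration of the almost disjoint family $\bigcup_\delta\mathcal A_\delta$. Put $b_x=b$ if $C_x\in\mathcal A_\delta$ and $\delta\in E_b$.

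Given $X$ and $b$ as in ($*$), stationarity provides $\delta\in E_b$ with $\sup(X\cap\delta)=\delta$. Then $X$ contains a ladder at $\delta$, and by maximality this ladder has infinite intersection with some $C_x\in\mathcal A_\delta$. So ($*$) holds and we have a basic space. Together with Proposition \ref{final}, this proves Theorem \ref{main}.

\section{A basic space from a nonreflecting stationary set under $\diamondsuit$}\label{diamond}

Here we prove Theorem \ref{images}(a). The idea of using ladders on a nonreflecting stationary set to make all small images Eberlein is that of Magidor and Plebanek \cite{MP}. We need a regular cardinal $\lambda>\max(\kappa,2^\cc)$ and a set $E\subset\lambda$ of ordinals of cofinality $\omega$ such that:
\begin{enumerate}
\item $E\cap\gamma$ is nonstationary in $\gamma$ for each $\gamma<\lambda$ of uncountable cofinality;
\item $\diamondsuit(E)$ holds: there are sets $D_\delta\subset\delta$, $\delta\in E$, such that $\{\delta\in E:D_\delta=X\cap\delta\}$ is stationary for every $X\subset\lambda$.
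\end{enumerate}
Suppose that $0^\#$ does not exist, and let $\mu>\max(\kappa,2^\cc)$ be a singular strong limit cardinal of uncountable cofinality. Jensen's covering theorem implies $2^\mu=\mu^+$ and $\square_\mu$, and $\square_\mu$ gives a stationary set $E\subset\lambda=\mu^+$ of ordinals of cofinality $\omega$ satisfying (1) (see \cite{Devlin,Jech}). By \cite{Shelah}, $2^\mu=\mu^+$ implies $\diamondsuit(E)$ for every stationary $E\subset\mu^+$ whose members have cofinality different from that of $\mu$. So (2) holds too.

Let $A=\lambda$ and $B=\{x_\delta:\delta\in E\}$, and fix a surjection $\tau:\mathcal P(\omega)\To\omega^\omega$. Put $b_{x_\delta}=\tau(D_\delta\cap\omega)$. Let $C_{x_\delta}$ be a ladder at $\delta$, chosen inside $D_\delta$ whenever $D_\delta$ is cofinal in $\delta$.

To verify ($*$), take $X$ and $b$, and choose $X'$ with $X'\setminus\omega=X\setminus\omega$ and $\tau(X'\cap\omega)=b$. There is $\delta\in E$ above $\omega$ such that $\sup(X\cap\delta)=\delta$ and $D_\delta=X'\cap\delta$. Then $b_{x_\delta}=b$ and $C_{x_\delta}\setminus X$ is finite. Thus we have a basic space, and the associated map $\pi_0:K\To L$ satisfies (1)--(3) of Theorem \ref{main}. We show that it already has the remaining properties.

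\medskip\noindent\emph{Claim.} For every $\gamma<\lambda$, the ladders $C_{x_\delta}$ with $\delta\leq\gamma$ have pairwise disjoint cofinite subsets.

We use induction on $\gamma$. Only the limit case needs an argument. Take a closed unbounded subset of $\gamma$ which contains $0$ and misses $E$. It exists by (1) if $\gamma$ has uncountable cofinality, and otherwise we use a sequence of successor ordinals. For consecutive members $\beta<\beta'$ of this set, apply the inductive hypothesis to the ladders with $\beta<\delta<\beta'$, and delete their finitely many points which are at most $\beta$. If $\gamma\in E$, delete also from each earlier ladder its finite intersection with $C_{x_\gamma}$. This proves the claim.

\medskip
Let $U_\gamma\subset L$ be the preimage under $p$ of the set $\gamma\cup\{x_\delta:\delta\in E,\ \delta\leq\gamma\}$, which is clopen in $A\cup B$. By the claim, $U_\gamma$ is a topological sum of metrizable compacta. So $\alpha U_\gamma$ is Eberlein compact. Every subset of $L$ of cardinality at most $\kappa$ lies in one of the closed sets $U_\gamma\cup\{\infty\}=\alpha U_\gamma$, which gives (4) of Theorem \ref{main}.

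Finally, let $\varphi:L\To Y$ be a continuous surjection with $Y\subset I^\kappa$. Compact subsets of $A\cup B$ are countable, so each coordinate of $\varphi$ differs from its value at $\infty$ only over a countable subset of $A\cup B$. Hence $\varphi$ is constant outside some $U_\gamma$, and $Y$ is a continuous image of $\alpha U_\gamma$. Continuous images of Eberlein compacta are Eberlein \cite{BRW}, so Theorem \ref{images}(a) is proved.

\section{Two positive results}\label{positive}

\begin{proposition}\label{finite}
If $X$ is an RN compact space and $\varphi:X\To Y$ is an open continuous surjection with finite fibres, then $Y$ is RN.
\end{proposition}

\begin{proof}
Let $d$ be a metric on $X$ as in (R1), and let $D(y,y')$ be the Hausdorff $d$-distance between $\varphi^{-1}(y)$ and $\varphi^{-1}(y')$. We verify (R1) for the metric $D$.

Suppose that $D(y,y')>t$. By symmetry we may assume that some $u\in\varphi^{-1}(y)$ is at distance greater than $t$ from all points of $\varphi^{-1}(y')$. There are open sets $U\ni u$ and $V\supset\varphi^{-1}(y')$ such that $d>t$ on $U\times V$. Then $D>t$ on the neighbourhood $\varphi(U)\times(Y\setminus\varphi(X\setminus V))$ of $(y,y')$. So $D$ is lower semicontinuous.

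The hypotheses pass to the restriction of $\varphi$ over any nonempty closed subset of $Y$. Hence it suffices to find, for $\varepsilon>0$, a nonempty open subset of $Y$ of $D$-diameter at most $\varepsilon$. As $\varphi$ is open, the sets $\{y:|\varphi^{-1}(y)|\leq n\}$ are closed. By Baire's theorem the size of the fibres is bounded on some nonempty open set $G$. Take a fibre over $G$ of the largest size $n$, and disjoint open neighbourhoods $U_1,\dots,U_n$ of its points. Each fibre over $G_0=G\cap\bigcap_i\varphi(U_i)$ consists of exactly one point from each $U_i$. For $i=1,\dots,n$ choose a nonempty open $U_i'\subset U_i\cap\varphi^{-1}(G_{i-1})$ of $d$-diameter at most $\varepsilon$, and put $G_i=\varphi(U_i')$. Then $G_n$ is as required.
\end{proof}

The \emph{normal measure axiom} says that for every set $\Gamma$ there is a $\cc$-additive probability measure $\nu$, defined on all subsets of $\Omega=\{s\subset\Gamma:|s|<\cc\}$, such that:
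\begin{itemize}
\item[(N1)] each element of $\Gamma$ belongs to almost every $s$;
\item[(N2)] every choice function $s\mapsto e(s)\in s$ defined on a set of positive measure is constant on a set of positive measure.
\end{itemize}
By work of Prikry and Fleissner, it holds after adding supercompact many random reals; see \cite[\S545 and \S555]{Fremlin}.

\begin{proof}[Proof of Theorem \ref{images}(b)]
Let $Y$ be a compact space whose continuous images of weight less than $\cc$ are RN, and apply the axiom to $\Gamma=C(Y)$. By (N2) and exhaustion, a choice function takes only countably many values outside a null set. If $g:\Omega\To C(Y)$ is such that $g(s)$ lies in the norm closure $\bar s$ for almost all $s$, then $g$ is almost everywhere a limit of a sequence of choice functions. So $g$ is separably valued outside a null set, and it is Bochner integrable if it is bounded.

Almost every $s$ contains the rational constants, by (N1), and is closed under sums and products. Otherwise two applications of (N2) would give fixed $f,f'$ such that $f+f'$ or $ff'$ is missing from $s$ on a set of positive measure, against (N1). We discard the exceptional $s$. Then $\bar s$ is the algebra of continuous functions on a continuous image of $Y$ of weight less than $\cc$. By (R3) there is a symmetric subset $W_s\ni0$ of the unit ball of $\bar s$ which separates the same pairs of points as $\bar s$ does, and such that $(Y,d_{W'})$ is separable for all countable $W'\subset W_s$. Put
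$$W=\Big\{\int g\,d\nu: g(s)\in W_s\text{ for all }s\Big\}.$$
We verify (R3) for this bounded set. If $y\neq z$, then by (N1) we can choose $g(s)\in W_s$ with $g(s)(y)>g(s)(z)$ for almost all $s$. So $W$ separates points.

Let $W'=\{\int g_k\,d\nu:k<\omega\}\subset W$, where $g_k(s)\in W_s$. Discarding a null set, we may assume that every $g_k$ has separable range. Then the $\sigma$-algebra $\mathcal F$ generated by the $g_k$ is countably generated. The pseudometrics
$$d_s(y,z)=\sup_k|g_k(s)(y)-g_k(s)(z)|$$
on $Y$ are separable, bounded by $2$ and $\mathcal F$-measurable in $s$. Moreover $d_{W'}\leq\int d_s\,d\nu(s)$.

Suppose that $(Y,d_{W'})$ is not separable. Take $\varepsilon>0$ and points $y_\xi$, $\xi<\omega_1$, at mutual $d_{W'}$-distances greater than $4\varepsilon$. For each $s$ there is $\beta(s)<\omega_1$ such that $\{y_\xi:\xi<\beta(s)\}$ is $d_s$-dense in $\{y_\xi:\xi<\omega_1\}$. By Ulam's theorem \cite[Chapter 10]{Jech}, a probability defined on all subsets of $\omega_1$ is carried by a countable set. So, after discarding another null set, all $\beta(s)$ are below one countable infinite ordinal $\beta$.

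Enumerate $\{y_\xi:\xi<\beta\}$ as $\{z_i:i<\omega\}$, and let $i_\xi(s)$ be the least $i$ with $d_s(y_\xi,z_i)<\varepsilon$. The functions $i_\xi$ are $\mathcal F$-measurable. As $\mathcal F$ is countably generated, the integer valued $\mathcal F$-measurable functions form a separable space under convergence in measure. Hence there are $\xi\neq\xi'$ with $\nu\{s:i_\xi(s)\neq i_{\xi'}(s)\}<\varepsilon$. Then
$$d_{W'}(y_\xi,y_{\xi'})\leq\int d_s(y_\xi,y_{\xi'})\,d\nu(s)\leq2\varepsilon+2\varepsilon,$$
which is a contradiction.
\end{proof}

\end{document}
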